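\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{Maxima of non-identically distributed Gaussian vectors:\\
a short geometric proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a triangular array of independent bivariate Gaussian vectors whose
variances and correlations vary within each row. Engelke, Kabluchko and
Schlather gave conditions under which the row-wise maxima converge to a
max-mixture of H\"usler--Reiss distributions. We prove their theorem in full
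generality by cutting the complement of a planar wedge into two quadrants and a
cone. The quadrants give the two terms of the H\"usler--Reiss formula before any
limit is taken, and the cone is negligible uniformly in the correlation. We also
give short proofs of the converse for unit variances and of the multivariate
theorem, the latter without its non-degeneracy assumption.
\end{abstract}

\section{Introduction}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function,
let $\bar\Phi=1-\Phi$, and define $b_n>0$ by $n\phi(b_n)=b_n$. Then
$b_n\to\infty$, and the classical Gumbel limit for the maximum of $n$ independent
standard normal variables can be read off from
\begin{equation}\label{tail}
n\bar\Phi(b_n+x/b_n)=\int_x^\infty \e^{-z-z^2/(2b_n^2)}\,\dd z,\qquad x\in\R,
\end{equation}
since the integral is at most $\e^{-x}$ and tends to $\e^{-x}$. For Gaussian pairs
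with a fixed correlation below $1$, the two maxima are asymptotically independent
(Sibuya \cite{Sib}). By letting the correlation tend to $1$, H\"usler and Reiss
\cite{HR} obtained the limits $\exp(-V_\lambda)$, where
\begin{equation}\label{V}
V_\lambda(x,y)=\Phi\Bigl(\lambda+\frac{y-x}{2\lambda}\Bigr)\e^{-x}
+\Phi\Bigl(\lambda-\frac{y-x}{2\lambda}\Bigr)\e^{-y},\qquad 0<\lambda<\infty.
\end{equation}
The limiting cases are $V_0(x,y)=\max(\e^{-x},\e^{-y})$ and
$V_\infty(x,y)=\e^{-x}+\e^{-y}$. Engelke, Kabluchko and Schlather \cite{EKS} let the
covariance matrix vary within each row of a triangular array, and showed that
$V_\lambda$ is then replaced by a mixture over $\lambda$ and two location parameters.

The usual proof of such results goes back to \cite{HR}. One conditions on a
coordinate, passes to the limit under the resulting integral, and then evaluates
the limiting integral. The simplest version we know is that of Molchanov and
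Schmutz \cite[Section~2]{MS}, which covers identically distributed pairs with unit
variances and $\lambda<\infty$. Kabluchko \cite{Kab} treats $\lambda=\infty$
separately by Slepian's lemma. Liao and Peng \cite{LP}, who study correlations of
the form $1-m(i/n)/\log n$, use the same lemma for both endpoints. Most of the
proof in \cite{EKS} is spent on the locally uniform convergence of the conditional
integrals, with different estimates for small, moderate and large $\lambda$.

In this paper, we prove the bivariate theorem of \cite{EKS} without these
integrals. The event that neither coordinate exceeds its threshold is a wedge in
the plane, and the Gaussian perimeter of this wedge turns out to be given
\emph{exactly} by \eqref{V}. One decomposition of the plane shows that the
exceedance probability is this perimeter times a Mills ratio, up to an error whose
bound does not involve the correlation. The limit then follows from the continuity
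of $V$, for all $\lambda\in[0,\infty]$ at once. Skorokhod's representation theorem
takes care of the averaging over a row.

The tools are classical. Cutting the exterior of a convex polygon along its outer
normals is the construction behind Steiner's formula, and Nazarov \cite{Naz} used
outer normals to estimate Gaussian perimeters. The products of normal
probabilities that we obtain appear, in complementary form, in the reliability
bounds of Ditlevsen \cite{Dit}. Our estimate for the cone is the argument of
Savage \cite{Sav} for the multivariate Mills ratio. What we add is the exact
identification with \eqref{V} and its use for the limit theorem.

Section~\ref{sec:biv} states the bivariate theorems and the formula for the wedge.
Section~\ref{sec:mult} states the multivariate theorem. The proofs are collected
in Section~\ref{sec:proofs}. They use no result of \cite{EKS} or \cite{HR}.

\section{The bivariate case}\label{sec:biv}

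Throughout, $[0,\infty]$ has its usual compact topology, $\Rightarrow$ denotes weak
convergence, and maxima of vectors are taken componentwise.

\subsection{Limit theorems}

For each $n\in\N$, let $\mathbf X_{1,n},\dots,\mathbf X_{n,n}$ be independent
centered Gaussian vectors in $\R^2$, and put $\mathbf M_n=\max_i\mathbf X_{i,n}$.
Suppose that $\mathbf X_{i,n}$ has standard deviations
$\sigma_{i,n,1},\sigma_{i,n,2}>0$ and correlation $\rho_{i,n}\in[-1,1]$. Define
\begin{equation}\label{par}
\omega_{i,n}=\Bigl(b_n\sqrt{(1-\rho_{i,n})/2},\;
b_n^2(1-1/\sigma_{i,n,1}),\;b_n^2(1-1/\sigma_{i,n,2})\Bigr),
\qquad \eta_n=\frac1n\sum_{i=1}^n\delta_{\omega_{i,n}}.
\end{equation}
We write $\omega=(\lambda,\theta,\gamma)$ for a point of $[0,\infty]\times\R^2$.
The main theorem is the following.

\begin{theorem}[{\cite[Theorem~2.1]{EKS}}]\label{thm:main}
Assume that $\eta_n\Rightarrow\eta$ for a probability measure $\eta$ on
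$[0,\infty]\times\R^2$, and that for some $\varepsilon>0$
\begin{equation}\label{mom}
\sup_n\int\bigl(\e^{(1+\varepsilon)\theta}+\e^{(1+\varepsilon)\gamma}\bigr)\,
\eta_n(\dd\omega)<\infty.
\end{equation}
Then $b_n(\mathbf M_n-b_n)$ converges in distribution, and the limit has the
distribution function
\[
F_\eta(x,y)=\exp\Bigl(-\int V_\lambda(x-\theta,y-\gamma)\,\eta(\dd\omega)\Bigr),
\qquad x,y\in\R.
\]
\end{theorem}

For unit variances there is a converse. Let $\nu_n$ be the first marginal of
$\eta_n$. For a probability measure $\nu$ on $[0,\infty]$, put
$F_\nu=\exp(-\int V_\lambda\,\nu(\dd\lambda))$.

\begin{theorem}[{\cite[Theorem~2.5]{EKS}}]\label{thm:iff}
Let all variances be $1$. Then $b_n(\mathbf M_n-b_n)$ has a limit in distribution
if and only if $\nu_n$ has a weak limit $\nu$ on $[0,\infty]$, in which case the
limit law is $F_\nu$. The map $\nu\mapsto F_\nu$ is injective, and it carries weak
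convergence into pointwise convergence.
\end{theorem}

\subsection{The Gaussian measure outside a wedge}

The proof of Theorem~\ref{thm:main} rests on a non-asymptotic statement about a
single pair.

\begin{prop}\label{prop:wedge}
Let $(Z_1,Z_2)$ be a Gaussian vector with standard normal margins and correlation
$\rho\in[-1,1]$. For $u,v>0$,
\begin{equation}\label{wedge}
\P(Z_1>u\text{ or }Z_2>v)
=\frac{m}{\sqrt{2\pi}}\,V_\ell\Bigl(\frac{u^2}2,\frac{v^2}2\Bigr)+R,
\qquad \ell=\frac{u+v}2\sqrt{\frac{1-\rho}{1+\rho}}\in[0,\infty],
\end{equation}
where $m$ lies between the Mills ratios $\bar\Phi(u)/\phi(u)$ and
$\bar\Phi(v)/\phi(v)$, and $0\le R\le\phi(u)/(uv)$.
\end{prop}

Figure~\ref{fig} shows where the two terms in \eqref{wedge} come from.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!25] (0,0)--(130:2.2) arc (130:270:2.2)--cycle;
\draw[thick,->] (0,0)--(130:2.2) node[above left] {$-\mathbf f_2$};
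\draw[thick,->] (0,0)--(270:2.2) node[below] {$-\mathbf f_1$};
\draw[dashed,->] (0,0)--(0:2.2) node[right] {$\mathbf e_1$};
\draw[dashed,->] (0,0)--(40:2.2) node[above right] {$\mathbf e_2$};
\draw (0.25,0)--(0.25,-0.25)--(0,-0.25);
\draw (40:0.25)--(85:0.354)--(130:0.25);
\draw (0.6,0) arc (0:40:0.6);
\node at (20:0.85) {$\psi$};
\node at (200:1.4) {$K$};
\node at (-45:1.5) {$Q_1$};
\node at (85:1.5) {$Q_2$};
\node at (20:1.7) {$C$};
\fill (0,0) circle (1.3pt) node[left] {$\mathbf a$};
\end{tikzpicture}
\caption{The complement of the wedge $K$. The quadrants $Q_1$ and $Q_2$ give the
main term in \eqref{wedge}, and the cone $C$ gives $R$.}
\label{fig}
\end{figure}

\section{The multivariate case}\label{sec:mult}

Now let the $\mathbf X_{i,n}$ be independent Gaussian vectors in $\R^d$ with standard
normal margins and correlations $\rho_{jk}(i,n)$. Let $\eta_n$ be the empirical
measure of the $n$ matrices
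\[
\Lambda_{i,n}=\Bigl(b_n\sqrt{(1-\rho_{jk}(i,n))/2}\Bigr)_{1\le j,k\le d},
\qquad 1\le i\le n.
\]
Take $\Lambda=(\lambda_{jk})\in[0,\infty)^{d\times d}$ and a non-empty set
$J\subset\{1,\dots,d\}$, and write $l=\max J$ and $J'=J\setminus\{l\}$. Let
$(G_j)_{j\in J'}$ be centered Gaussian with covariances
$2(\lambda_{jl}^2+\lambda_{kl}^2-\lambda_{jk}^2)$, and put
\[
h_{J,\Lambda}(\mathbf x)=\int_{x_l}^\infty
\P\bigl(z-2\lambda_{jl}^2+G_j>x_j\text{ for all }j\in J'\bigr)\,\e^{-z}\,\dd z.
\]
This is $\e^{-x_l}$ if $J'$ is empty. If there is no Gaussian vector with these
covariances, put $h_{J,\Lambda}=0$; the proof shows that this does not happen for
limits of the $\Lambda_{i,n}$. The $d$-variate H\"usler--Reiss distribution
$H_\Lambda$ is given by $\log H_\Lambda=\sum_J(-1)^{|J|}h_{J,\Lambda}$.

\begin{theorem}\label{thm:mult}
If $\eta_n\Rightarrow\eta$ for a probability measure $\eta$ on
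$[0,\infty)^{d\times d}$, then $b_n(\mathbf M_n-b_n)$ converges in distribution, and
the limit has the distribution function
$H_\eta=\exp(\int\log H_\Lambda\,\eta(\dd\Lambda))$.
\end{theorem}

\begin{rem}
Theorem~3.1 of \cite{EKS} has the further assumption that $(\lambda_{jk}^2)$ is
strictly conditionally negative definite $\eta$-almost surely. Remark~3.3 there
conjectures that it can be dropped, which Theorem~\ref{thm:mult} confirms. For
identically distributed rows this is known from \cite{Kab}. Our proof of
Theorem~\ref{thm:mult} is the regression argument of \cite{HR,Kab}, combined with
the averaging lemma below.
\end{rem}

\section{Proofs}\label{sec:proofs}

We begin with a known formula, the Black--Scholes ``vega'' (see \cite[(3.6)]{MS}).
When \eqref{V} is differentiated in $\lambda$, the two factors
$\e^{-x}\phi(\lambda+\frac{y-x}{2\lambda})$ and
$\e^{-y}\phi(\lambda-\frac{y-x}{2\lambda})$ are equal, and the two inner derivatives
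add up to $2$. Integrating back from $\infty$ gives
\begin{equation}\label{vega}
V_\lambda(x,y)=\e^{-x}+\e^{-y}
-2\e^{-(x+y)/2}\int_\lambda^\infty \e^{-(x-y)^2/(8s^2)}\phi(s)\,\dd s,
\qquad\lambda\in[0,\infty].
\end{equation}
In particular, $V$ is jointly continuous on $[0,\infty]\times\R^2$, and
$V_0\le V_\lambda\le V_\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:wedge}]
For $\rho=1$ and $\rho=-1$ the probability is $\bar\Phi(\min(u,v))$ and
$\bar\Phi(u)+\bar\Phi(v)$, respectively, so \eqref{wedge} holds with $R=0$.

Otherwise write $\rho=\cos\psi$ with $0<\psi<\pi$. Let
$\mathbf e_1,\mathbf f_1,\mathbf e_2,\mathbf f_2$ be the unit vectors with polar
angles $0,\pi/2,\psi,\psi-\pi/2$, so that each $(\mathbf e_j,\mathbf f_j)$ is an
orthonormal basis. We may take $Z_j=\langle\mathbf N,\mathbf e_j\rangle$, where
$\mathbf N$ is standard normal in $\R^2$. The event $\{Z_1\le u,Z_2\le v\}$ says
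that $\mathbf N$ lies in a wedge $K$. Write its vertex as
\[
\mathbf a=u\mathbf e_1+\alpha\mathbf f_1=v\mathbf e_2+\beta\mathbf f_2.
\]
Scalar products with $\mathbf e_2$ and $\mathbf e_1$ give $v=\rho u+\alpha\sin\psi$
and $u=\rho v+\beta\sin\psi$, whence $\alpha+\beta=2\ell$. Computing $|\mathbf a|^2$
in both bases gives $\alpha^2-\beta^2=v^2-u^2$. Therefore
\begin{equation}\label{ab}
\alpha=\ell+\frac{v^2/2-u^2/2}{2\ell},\qquad
\beta=\ell-\frac{v^2/2-u^2/2}{2\ell}.
\end{equation}

The edges of $K$ leave $\mathbf a$ at the angles $-\pi/2$ and $\psi+\pi/2$. Up to a
null set, the rays from $\mathbf a$ at the angles $0$ and $\psi$ cut the complement
of $K$ into the two quadrants
\[
Q_1=\{\mathbf z:\langle\mathbf z,\mathbf e_1\rangle>u,\
\langle\mathbf z,\mathbf f_1\rangle<\alpha\},\qquad
Q_2=\{\mathbf z:\langle\mathbf z,\mathbf e_2\rangle>v,\
\langle\mathbf z,\mathbf f_2\rangle<\beta\}
\]
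and the cone $C=\{\mathbf a+s\mathbf e_1+t\mathbf e_2:s,t>0\}$. Orthogonal
coordinates of $\mathbf N$ are independent, so
\[
\P(\mathbf N\in Q_1\cup Q_2)=\bar\Phi(u)\Phi(\alpha)+\bar\Phi(v)\Phi(\beta)
=m\bigl[\phi(u)\Phi(\alpha)+\phi(v)\Phi(\beta)\bigr],
\]
where $m$ is a weighted mean of the two Mills ratios. By \eqref{ab}, the bracket
(which is the Gaussian perimeter of $K$) equals $V_\ell(u^2/2,v^2/2)/\sqrt{2\pi}$.
Finally, $|\mathbf a+s\mathbf e_1+t\mathbf e_2|^2\ge u^2+2su+2tv$, and hence
\[
R:=\P(\mathbf N\in C)\le\frac{\sin\psi}{2\pi}\int_0^\infty\!\!\int_0^\infty
\e^{-u^2/2-su-tv}\,\dd s\,\dd t\le\frac{\phi(u)}{uv}.\qedhere
\]
\end{proof}

To pass from one vector to a whole row we use a standard coupling argument.

\begin{lemma}\label{lem:avg}
Let $\eta_n=\frac1n\sum_{i=1}^n\delta_{\omega_{i,n}}$ converge weakly to a probability
measure $\eta$ on a separable metric space $S$. Put
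$S_n=\{\omega_{1,n},\dots,\omega_{n,n}\}$. Let $p_n\colon S_n\to[0,1]$ and a
measurable function $f\colon S\to\R$ satisfy
\begin{itemize}
\item[(i)] $np_n(\omega_n)\to f(\omega)$ whenever $\omega_n\in S_n$ and
$\omega_n\to\omega\in S$;
\item[(ii)] $\limsup_n\int(np_n)^{1+\varepsilon}\,\dd\eta_n<\infty$ for some
$\varepsilon>0$.
\end{itemize}
Then $f$ is $\eta$-integrable and
$\prod_{i=1}^n(1-p_n(\omega_{i,n}))\to\exp(-\int f\,\dd\eta)$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem \cite[Theorem~6.7]{Bil}, there are random elements $\xi_n$
and $\xi$ with laws $\eta_n$ and $\eta$ such that $\xi_n\to\xi$ almost surely. The
variables $W_n=np_n(\xi_n)$ tend to $f(\xi)$ almost surely by (i), and they are
uniformly integrable by (ii). Hence
\[
\sum_i p_n(\omega_{i,n})=\E W_n\to\int f\,\dd\eta<\infty,\qquad
\max_i p_n(\omega_{i,n})^{1+\varepsilon}\le n^{-\varepsilon}\,\E W_n^{1+\varepsilon}\to0.
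\]
The claim follows because $\log(1-p)\sim-p$ as $p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x,y\in\R$ and write $b=b_n$. For
$\omega_n=(\lambda_n,\theta_n,\gamma_n)\in S_n$, let $p_n(\omega_n)$ be the
probability that a vector of row $n$ with these parameters exceeds
$(b+x/b,\,b+y/b)$ in at least one coordinate. By independence, the product in
Lemma~\ref{lem:avg} is the distribution function of $b(\mathbf M_n-b)$ at $(x,y)$.
Dividing by the standard deviations and using \eqref{par}, we see that
$p_n(\omega_n)$ is the probability in \eqref{wedge} with $\rho=1-2\lambda_n^2/b^2$,
$u=b+x_n/b$ and $v=b+y_n/b$, where
\[
x_n=x-(1+x/b^2)\theta_n,\qquad y_n=y-(1+y/b^2)\gamma_n.
\]

To check (i), let $\omega_n\to(\lambda,\theta,\gamma)$. Then $x_n\to x-\theta$ and
$y_n\to y-\gamma$, so $u\sim v\sim b$ and
\[
\frac{u^2-b^2}2\to x-\theta,\qquad\frac{v^2-b^2}2\to y-\gamma,\qquad
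\ell=\frac{u+v}{2b}\bigl(\lambda_n^{-2}-b^{-2}\bigr)^{-1/2}\to\lambda
\quad\text{in }[0,\infty],
\]
with the conventions $1/0=\infty$ and $1/\infty=0$. Multiplying \eqref{wedge} by
$n=\sqrt{2\pi}\,b\,\e^{b^2/2}$ gives
\[
np_n(\omega_n)=bm\,V_\ell\Bigl(\frac{u^2-b^2}2,\frac{v^2-b^2}2\Bigr)+O(1/b)
\;\longrightarrow\;V_\lambda(x-\theta,y-\gamma),
\]
because $V$ is continuous, and $bm\to1$ by $\bar\Phi(t)/\phi(t)\sim1/t$.

To check (ii), let $b^2\ge\max(|x|,|y|)$, and note that $\theta_n<b^2$ by
\eqref{par}. If $\theta_n\le0$, then $x_n\ge x$. Otherwise
$x_n=(1-\theta_n/b^2)x-\theta_n\ge-|x|-\theta_n$. The same applies to $y_n$, so
\eqref{tail} yields, for every $\omega_n\in S_n$,
\[
np_n(\omega_n)\le \e^{-x_n}+\e^{-y_n}
\le \e^{|x|}(1+\e^{\theta_n})+\e^{|y|}(1+\e^{\gamma_n}).
\]
Thus (ii) follows from \eqref{mom}.

By Lemma~\ref{lem:avg}, the distribution functions converge pointwise to $F_\eta$,
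and the integral defining $F_\eta$ is finite. Since $V_0\le V_\lambda\le V_\infty$,
the functions $\e^\theta$ and $\e^\gamma$ are $\eta$-integrable, and $F_\eta$ is
continuous with the correct limits at infinity. So $F_\eta$ is a distribution
function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Sufficiency is the case $\theta=\gamma=0$ of Theorem~\ref{thm:main}. The map
$\nu\mapsto F_\nu(x,y)$ is continuous because $\lambda\mapsto V_\lambda(x,y)$ is
bounded and continuous. By \eqref{vega} and Fubini's theorem,
\[
\e^{t}+\e^{-t}+\log F_\nu(-t,t)
=2\int_0^\infty \e^{-t^2/(2s^2)}\phi(s)\,\nu([0,s])\,\dd s,\qquad t\ge0.
\]
As a function of $t^2$, this is the Laplace transform of the image of the finite
measure $2\phi(s)\nu([0,s])\,\dd s$ under the bijection $s\mapsto1/(2s^2)$ of
$(0,\infty)$. A finite measure is determined by its Laplace transform. Hence
$F_\nu$ determines $\nu([0,s])$ for almost all $s$, and by right continuity for all
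$s\in[0,\infty)$. As $\nu$ has total mass $1$, this determines $\nu$.

Now suppose that the maxima converge in distribution to $F$. The proof of
Theorem~\ref{thm:main} applies unchanged along subsequences, so every weak limit
point $\nu$ of $(\nu_n)$ satisfies $F_\nu=F$. There is thus at most one limit point,
and $(\nu_n)$ converges because $[0,\infty]$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Fix $\mathbf x\in\R^d$ and write $b=b_n$. Let $\mathbf X$ be a vector of row $n$
with correlations $\rho_{jk}$ and parameter $\Lambda_n=(\lambda_{jk,n})$. Put
$Y_j=b(X_j-b)$ and $p_n(\Lambda_n)=\P(Y_j>x_j\text{ for some }j)$. We apply
Lemma~\ref{lem:avg} with $f(\Lambda)=-\log H_\Lambda(\mathbf x)$. Condition (ii)
holds because $np_n\le\sum_j\e^{-x_j}$ by \eqref{tail}.

For (i), let $\Lambda_n\to\Lambda$, and let $J,l,J'$ be as in
Section~\ref{sec:mult}. For $j\in J'$,
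\[
Y_j=\rho_{jl}Y_l-2\lambda_{jl,n}^2+G_{j,n},\qquad G_{j,n}=b(X_j-\rho_{jl}X_l).
\]
Here $\rho_{jl}\to1$, and the centered Gaussian vector $(G_{j,n})_{j\in J'}$ is
independent of $Y_l$. It converges in distribution to $(G_j)_{j\in J'}$, since its
covariances are
\[
b^2(\rho_{jk}-\rho_{jl}\rho_{kl})
=2(\lambda_{jl,n}^2+\lambda_{kl,n}^2-\lambda_{jk,n}^2)
-4\lambda_{jl,n}^2\lambda_{kl,n}^2/b^2.
\]
By \eqref{tail}, $n\P(Y_l>x_l)\to\e^{-x_l}$, and the law of $Y_l$ given $Y_l>x_l$
tends to that of $x_l+T$, with $T$ standard exponential. Given $Y_l>x_l$, the
vector $(Y_j)_{j\in J'}$ therefore converges in distribution to
$(x_l+T-2\lambda_{jl}^2+G_j)_{j\in J'}$, with $T$ independent of $(G_j)$. Because of
$T$, no coordinate of this limit has an atom, even if $(G_j)$ is degenerate. The
boundary of every orthant is thus a null set, and
\[
n\P(Y_j>x_j\text{ for all }j\in J)\to
\e^{-x_l}\,\P\bigl(x_l+T-2\lambda_{jl}^2+G_j>x_j\text{ for all }j\in J'\bigr)
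=h_{J,\Lambda}(\mathbf x).
\]
Inclusion--exclusion gives (i). Hence the distribution functions of
$b(\mathbf M_n-b)$ converge pointwise to $H_\eta$. Their margins converge to the
Gumbel law, which is continuous, so $H_\eta$ is a continuous distribution function.
\end{proof}

\end{document}
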